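# A short proof of the uniform $W^{2,p}$ estimate in fully nonlinear periodic homogenization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of S. Kim's global $W^{2,p}$ estimate for $F(D^2u,x/\varepsilon)=f$, uniform in $\varepsilon$. In the interior we mollify $u$ at one scale and apply Caffarelli's estimate for the effective operator. At the boundary we use a Hardy-type inequality. Each step leaves a small error, which is absorbed. The proof needs only $W^{2,q}$ estimates for the effective operator, for some $q>p$, in place of $W^{2,\mathrm{VMO}}$ estimates. The same lemmas give Kim's $W^{1,np/(n-p)}$ estimate.

## 1. Results

Let $n\ge2$, and let $\mathcal P_\pm$ be the Pucci operators with constants $\lambda\le\Lambda$. We call $F(P,x)$ *elliptic* if it is continuous, $F(0,x)=0$, and
$$\mathcal P_-(P-Q)\le F(P,x)-F(Q,x)\le\mathcal P_+(P-Q).$$
Equations and inequalities are meant in the viscosity sense, with continuous solutions and right-hand sides. For $F$ elliptic and $\mathbb Z^n$-periodic in its second variable, consider
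$$F(D^2u,x/\varepsilon)=f\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega.\tag{1.1}$$
As in [Ev, K], the effective operator $\bar F$ is the elliptic operator such that $\bar F(P)$ is the unique constant $c$ for which $F(P+D^2w,y)=c$ has a periodic solution.

For $h\ge0$, the size of the Hessian above scale $h$ is
$$H^hu(x)=\inf\Big\{t:\ |u(y)-\ell(y)|\le\tfrac t2\big(|y-x|^2+h^2\big)\text{ for some affine $\ell$ and all }y\in\Omega\Big\}.$$
Define $\mathcal G^hu(x)$ in the same way, with $\ell$ constant and the bound $t(|y-x|+h)$.

We use three hypotheses.

* An $x$-independent elliptic operator $G$ *has $W^{2,q}$ estimates* if $\|D^2w\|_{L^q(B_{1/2})}\le\kappa\|w\|_{L^\infty(B_1)}$ for every solution $w\in C(\bar B_1)$ of $G(D^2w)=0$. The constant $\kappa$ is fixed.
* A bounded domain $\Omega$ is *of class $W^{2,s}$*, with constants $A,R$, if for each $z\in\partial\Omega$ there is an $A$-bi-Lipschitz map $\Phi:B_R(z)\to\mathbb R^n$ with $\Omega\cap B_R(z)=\{\Phi_n>0\}$ and $\|D^2\Phi\|_{L^s}\le A$.
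* $F$ satisfies **(V)** if, for some modulus $\psi$ with $\psi(0+)=0$, the mean oscillation of $F(P,\cdot)$ on every ball of radius $r$ is at most $\psi(r)|P|$.

Let $p_0\in[n/2,n)$ be Escauriaza's exponent. Given $p>p_0$ and $\sigma>0$, put
$$s=n\ \text{ if }p<n,\qquad s=n+\sigma\ \text{ if }p=n,\qquad s=p\ \text{ if }p>n.$$

**Theorem 1.** *Let $p_0<p<q<\infty$. Let $\bar F$ have $W^{2,q}$ estimates, and let $\Omega$ be of class $W^{2,s}$. Let $u\in C(\bar\Omega)$ solve (1.1), with $f\in C(\Omega)\cap L^p(\Omega)$ and $g\in W^{2,p}(\Omega)$. Put*
$$\mathcal D=\|u\|_{L^\infty(\Omega)}+\|f\|_{L^p(\Omega)}+\|D^2g\|_{L^p(\Omega)}.$$

*(a) We have $\|H^\varepsilon u\|_{L^p(\Omega)}\le C\mathcal D$.*

*(b) If also (V) holds and every $F(\cdot,y)$ has $W^{2,q}$ estimates, then $\|H^0u\|_{L^p(\Omega)}+\|D^2u\|_{L^p(\Omega)}\le C\mathcal D$.*

*The constant depends only on $n,\lambda,\Lambda,p,q,s,\kappa,A,R,\operatorname{diam}\Omega$, and in (b) on $\psi$.*

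### Previous work

Without homogenization, interior $W^{2,p}$ estimates are due to Caffarelli [Ca], with extensions by Escauriaza [Es] and Li–Zhang [LZ]. Winter [W] treated $C^{1,1}$ boundaries. Uniform estimates in nondivergence homogenization begin with Avellaneda–Lin [AL], and Kim–Lee [KL] proved $C^{1,\alpha}$ and $C^{1,1}$ bounds in the nonlinear case.

Kim [K, Theorem 1.1] proved Theorem 1 when $\bar F$ has interior $W^{2,BMO_\psi}$ estimates, with the norm in (a) taken over $\{\operatorname{dist}(\cdot,\partial\Omega)>\varepsilon\}$. I know of no other proof. By the John–Nirenberg inequality, Kim's hypothesis gives $W^{2,q}$ estimates for every finite $q$. So Theorem 1 contains both assertions of Kim's theorem, in all three ranges of $p$.

We follow the body of [K] on three points that its introduction leaves implicit. Condition (V) carries the factor $|P|$, as in [K, Theorem 6.1]. The data norm and the dependence on the diameter are as in [K, Theorem 6.4]. The flattening maps must be normalized: the proofs in [K] take $D\Phi$ close to the identity, while we allow any bi-Lipschitz constant.

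### What is new

The proof in [K] uses comparison with corrected solutions, a cube decomposition split into high and low frequencies, decay estimates up to Reifenberg flat boundaries, a sharp global gradient estimate, and boundary approximation and covering lemmas with three cases each. We need none of these. Our proof has two steps.

1. *Interior (§3).* A mollification $v$ of $u$ at a scale comparable to $\varepsilon$ almost solves the effective equation. The known estimate for $\bar F$ then leaves only the scales $r\ge\operatorname{dist}(x,\partial\Omega)$ to be controlled.
2. *Boundary (§4).* At a boundary point, passing from scale $r$ to scale $\theta r$ costs a constant independent of $\theta$, while the boundary layer shrinks by the factor $\theta$. This gains $\theta^{1/p}$ in $L^p$.

The statement is also stronger. The VMO hypothesis on the effective equation is removed, and (a) holds on all of $\Omega$. Section 6, which is not needed for Theorem 1, proves Kim's second theorem.

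## 2. Preliminaries

Fix $m$ with $p_0<m<\min\{p,n\}$. Extending integrands by zero, write
$$[f]_{x,r}=\Big(\frac1{|B_r|}\int_{B_r(x)}|f|^m\Big)^{1/m},\qquad Mf(x)=\sup_{r>0}\,[f]_{x,r}.$$
The operator $M$ is bounded on $L^t$ for $t>m$. Put $d(x)=\operatorname{dist}(x,\partial\Omega)$, $\Omega(x,r)=\Omega\cap B_r(x)$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$. Constants $C,c$ depend only on the parameters of Theorem 1, unless a subscript such as $\theta$ indicates more.

### 2.1. Classical facts

Write $u\in\mathcal S(f)$ if $\mathcal P_-(D^2u)\le f$ and $\mathcal P_+(D^2u)\ge-f$. The letter $G$ always denotes an $x$-independent elliptic operator.

**(C1)** [Es, CCKS] If $U\subset B_1$ is open, $u\in C(\bar U)$ and $\mathcal P_+(D^2u)\ge-f$ in $U$, then $\sup_Uu\le\sup_{\partial U}u+C\|f\|_{L^m(U)}$.

**(C2)** (Krylov–Safonov and Lin; see [CC], [Es] and [LZ, Lemma 3.2].) There are $\alpha,\mu\in(0,1)$ such that, if $u\in\mathcal S(f)$ in $B_2$ and $H^0$ is taken relative to $B_2$, then
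$$\|u\|_{C^\alpha(B_1)}+\|H^0u\|_{L^\mu(B_1)}\le C\big(\|u\|_{L^\infty(B_2)}+\|f\|_{L^m(B_2)}\big).$$

**(C3)** [CC, CCKS] The Dirichlet problem for $G(D^2w)=0$ in a ball is uniquely solvable, and stable under locally uniform convergence of $G$. Hence having $W^{2,q}$ estimates passes to limits of operators. Solutions have interior $C^{1,\alpha}$ estimates, and the difference of two solutions lies in $\mathcal S(0)$. Solutions in $W^{2,q}$ satisfy the equation a.e. Finally, the Dirichlet problem for $\mathcal P_-(D^2\zeta)=f$ in a ball has a classical solution when $f$ is smooth.

**(C4)** (Krylov; Silvestre–Sirakov [SS, Theorem 1.2].) Let $G(D^2w)=0$ and $|w|\le1$ in $B_1\cap\{x\cdot\nu>0\}$, and let $w$ vanish continuously on the flat part. Then $|w(x)-a\,x\cdot\nu|\le C|x|^2$ for some $a\in\mathbb R$. No convexity is needed.

**(C5)** (Caffarelli's estimate.) There is $\gamma_0>0$ with the following property. Let $F$ be elliptic, let each $F(\cdot,x)$ have $W^{2,q}$ estimates, and let $F(P,\cdot)$ have mean oscillation at most $\gamma_0|P|$ on all balls in $B_2$. If $|F(D^2u,x)|\le f$ in $B_2$, then
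$$\|D^2u\|_{L^p(B_1)}\le C\big(\|u\|_{L^\infty(B_2)}+\|f\|_{L^p(B_2)}\big).$$
Part (a) uses (C5) only for smooth $u$ and $x$-independent $F$, where it is the main theorem of [LZ]. The oscillation condition in [LZ] is stronger than ours, so for part (b) we include a proof in the Appendix.

The only property of $\bar F$ that we use, besides ellipticity and scaling, is the following.

**(E)** If a periodic $w$ satisfies $F(P+D^2w,y)\ge0$, then $\bar F(P)\ge0$. The same holds with $\le$.

Indeed, suppose $\bar F(P)<0$. A solution of the cell problem, plus a large constant, is then a supersolution lying above $w$. Perron's method gives a periodic solution with $c=0$, contradicting the uniqueness of $c$. (For uniformly elliptic equations, Perron's method produces a continuous solution without a comparison principle [CKLS].)

### 2.2. Scaling and compactness

Let $|F(D^2u,x/\varepsilon)|\le f$, and let $\ell$ be affine. Then $(u-\ell)(x_0+r\,\cdot)/(tr^2)$ satisfies the same inequality with $\varepsilon/r$, with $f(x_0+r\,\cdot)/t$, and with the operator $t^{-1}F(tP,y+x_0/\varepsilon)$. The new effective operator is $t^{-1}\bar F(tP)$. All hypotheses on $F$ and $\bar F$ are preserved, with the same constants.

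The next lemma is qualitative homogenization for varying operators; compare [AL] and [KL, Lemma 3.1].

**Lemma 2.** *Let $F_k$ be elliptic. Suppose that $|F_k(D^2u_k,x)|\le f_k$ and $|u_k|\le1$ in a bounded open set $U$, and that $f_k\to0$ in $L^m(U)$. Assume one of the following.*

*(i) $F_k(P,x)=\tilde F_k(P,x/\varepsilon_k)$, where $\varepsilon_k\to0$ and $\tilde F_k$ is periodic with effective operator $G_k$.*

*(ii) There are $x$-independent elliptic $G_k$ with $F_k(P,\cdot)-G_k(P)\to0$ in $L^1(U)$ for every $P$.*

*Then, along a subsequence, $G_k\to G$ and $u_k\to w$ locally uniformly, and $G(D^2w)=0$.*

*Proof.* The limits exist by ellipticity and (C2). Let $\phi$ be a quadratic polynomial with Hessian $P$. Suppose that $w-\phi$ has a strict maximum over a closed ball $B\subset U$ at its centre. By symmetry, it suffices to show that $G_k(P)\ge0$ for large $k$.

Choose smooth $\tilde f_k\to0$ in $L^m(B)$, with $\tilde f_k\ge f_k$ in case (i) and $\tilde f_k\ge f_k+|F_k(P,\cdot)-G_k(P)|$ in case (ii). Solve $\mathcal P_-(D^2\zeta_k)=\tilde f_k$ in $B$ with zero boundary values. By (C1), $z_k=u_k+\zeta_k-\phi$ tends to $w-\phi$ uniformly on $B$. Since $\zeta_k$ is $C^2$,
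$$F_k(P+D^2z_k,x)\ge\tilde f_k-f_k.$$
In case (ii), evaluating at an interior maximum of $z_k$ gives $G_k(P)\ge0$.

In case (i), define the periodic function
$$w_k(y)=\varepsilon_k^{-2}\max\{z_k(x):\ x\in B\cap\varepsilon_k(y+\mathbb Z^n)\}.$$
For large $k$ and all $y$, the maximum is attained only in $\frac12B$. Thus $w_k$ is locally a maximum of finitely many subsolutions, so $\tilde F_k(P+D^2w_k,y)\ge0$. Now apply (E). ∎

### 2.3. The excess and the domain

Rescale so that $\operatorname{diam}\Omega=1$. With $\ell$ ranging over affine functions, put
$$E_u(x,r)=r^{-2}\min_\ell\sup_{\Omega(x,r)}|u-\ell|,\qquad E_u^*(x,h)=\sup_{r>h}E_u(x,r).$$
This is a maximal function of Calderón's type [DS]. We omit the subscript for the solution $u$. We constantly use
$$E(x,r)\le(t/r)^2E(y,t)\quad\text{if }B_r(x)\subset B_t(y).\tag{2.1}$$
In particular, $E(x,h)\le E^*(x,h)\le N^2E^*(x,Nh)$ for $N\ge1$.

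For $z\in\partial\Omega$, let $b(z,r)$ be the least $b\in[0,1]$ such that, for some unit vector $\nu$,
$$\{y\in B_r(z):(y-z)\cdot\nu>br\}\subset\Omega(z,r)\subset\{y:(y-z)\cdot\nu\ge-br\}.\tag{2.2}$$
We need four properties of $\Omega$.

**(D1)** For $x\in\bar\Omega$ and $r\le1$, the set $\Omega(x,r)$ contains a ball $W(x,r)$ of radius $cr$ on which $d\ge cr$. Hence $|D\ell|\le Cr^{-1}\operatorname{osc}_{\Omega(x,r)}\ell$ for affine $\ell$.

**(D2)** $|\{y\in\Omega(x,r):d(y)\le\theta r\}|\le C\theta r^n$ for all $r,\theta>0$.

**(D3)** If $D^2v\in L^m(\Omega)$, then $E_v(x,r)\le C[D^2v]_{x,r}$ for $r\le d(x)$, and $E_v^*(\cdot,0)\le C(M(D^2v)+\|v\|_\infty)$.

**(D4)** There is a function $\beta\ge1$ with $\|\beta\|_s\le C$ such that $b(z,r)\le r\beta(x)$ for all $x\in\Omega(z,r)$.

Properties (D1) and (D2) hold in a half-space and are preserved by bi-Lipschitz charts.

For (D3), apply the Sobolev–Poincaré inequality to $Dv$, and then Morrey's inequality with exponent $m^*=nm/(n-m)>n$. Both are first-order inequalities, so they also hold on bi-Lipschitz images of half-balls. This covers all small $r$. For the other radii, use $E_v\le r^{-2}\|v\|_\infty$.

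For (D4), cover $\partial\Omega$ by boundedly many balls $B_{R/2}(z_i)$, and let $\Psi$ be the sum of $|D^2\Phi|$ over the corresponding charts. Let $r\le R/2$. On $B_r(z)$, the same two inequalities put $\Phi_n$ within $Cr^2[\Psi]_{z,r}$ of an affine $\ell$ with $\ell(z)=0$. Also $\sup_{B_r(z)}\Phi_n\ge r/A$. So either $r[\Psi]_{z,r}\ge c$ or $|D\ell|\ge1/(2A)$. In both cases $b(z,r)\le Cr[\Psi]_{z,r}$. Take $\beta=C(1+M\Psi)$.

**Lemma 3.** *For $h\ge0$ and $x\in\Omega$, we have $H^hu(x)\le CE^*(x,h)$.*

*Proof.* Let $\Gamma=E^*(x,h)$, and let $\ell_r$ attain $E(x,r)$. For $h\le r\le1$ we have $|\ell_r-\ell_{2r}|\le5\Gamma r^2$ on $\Omega(x,r)$. By (D1), $|\ell_r-\ell_{2r}|(y)\le C\Gamma r(r+|y-x|)$ for all $y$. If $h>0$, summing over the radii $r=2^jh\le|y-x|$, $j\ge0$, gives $|u-\ell_h|(y)\le C\Gamma(|y-x|^2+h^2)$. If $h=0$, the same bound shows that $\ell_{2^{-j}}$ converges, and we pass to the limit. ∎

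### 2.4. Reduction to zero boundary values

By the Meyers–Serrin construction, we may take $g$ smooth inside $\Omega$ without changing its boundary values. Then $u-g$ vanishes on $\partial\Omega$, and
$$|F(D^2(u-g),x/\varepsilon)|\le|f|+C|D^2g|.$$
By (C1), $\|u-g\|_\infty\le C\mathcal D$. Hence $\|g\|_\infty\le C\mathcal D$, and (D3) gives $\|E_g^*(\cdot,0)\|_p\le C\mathcal D$. It therefore suffices to treat $u-g$. After normalizing, we assume in §§3–5 that
$$|F(D^2u,x/\varepsilon)|\le f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad|u|\le1,\qquad\|f\|_p\le1.$$
The scales that reach the boundary are measured by
$$K_h(x)=E^*\big(x,\max\{d(x),h\}\big).$$

## 3. The interior: mollify and absorb

Let $\varphi$ be an even standard mollifier supported in $B_1$, and let $\varphi_t=t^{-n}\varphi(\cdot/t)$. Convolution with $\varphi_t$ fixes affine functions. For linear divergence-form equations, the idea that a mollified solution almost solves the effective equation appears in [AK].

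**Lemma 4.** *For each $\eta\in(0,1)$ there are $\theta\in(0,1)$ and $N\ge1$ with the following property. Put $h=N\varepsilon$ and $v=u*\varphi_{\theta h}$. If $B_{8h}(x)\subset\Omega$, then*
$$h^{-n/p}\|\bar F(D^2v)\|_{L^p(B_h(x))}+h^{-2}\|u-v\|_{L^\infty(B_h(x))}\le\eta E(x,8h)+N[f]_{x,8h}.$$

*Proof.* First let $G$ have $W^{2,q}$ estimates, and let $G(D^2w)=0$ and $|w|\le1$ in $B_8$. For $|e|\le1$, the difference $w(\cdot+e)-w$ lies in $\mathcal S(0)$ and is bounded by $C|e|^\alpha$ in $B_2$. Applying (C2) to it, as in [ASS], gives
$$\|D^2w(\cdot+e)-D^2w\|_{L^\mu(B_1)}\le C|e|^\alpha.$$
The same function is bounded in $L^q(B_1)$. Since $\mu<p<q$, its $L^p(B_1)$ norm is at most $C|e|^{\alpha'}$ for some $\alpha'\in(0,\alpha)$. As $G$ is Lipschitz and $G(D^2w)=0$ a.e.,
$$\|G(D^2(w*\varphi_\theta))\|_{L^p(B_1)}+\|w-w*\varphi_\theta\|_{L^\infty(B_1)}\le C\theta^{\alpha'}.\tag{3.1}$$
Fix $\theta$ with $C\theta^{\alpha'}<\eta/64$.

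There is now an $N$ such that, whenever $|F(D^2u,x/\varepsilon)|\le f$ and $|u|\le1$ in $B_8$, with $\varepsilon\le1/N$ and $[f]_{0,8}\le1/N$, we have
$$\|\bar F(D^2(u*\varphi_\theta))\|_{L^p(B_1)}+\|u-u*\varphi_\theta\|_{L^\infty(B_1)}\le\eta/64.$$
Otherwise, apply Lemma 2(i) to a sequence of counterexamples. Then $u_k*\varphi_\theta\to w*\varphi_\theta$ in $C^2(\bar B_1)$, and $G$ has $W^{2,q}$ estimates by (C3). This contradicts (3.1).

The lemma follows by the scaling of §2.2, with $r=h$ and $t\downarrow64E(x,8h)+N[f]_{x,8h}$. ∎

**Proposition 5.** $\|E^*(\cdot,\varepsilon)\|_p\le C(\|K_\varepsilon\|_p+1)$.

*Proof.* Take $\eta,N,h,v$ as in Lemma 4. The constants $C$ below do not depend on $\eta$. Put
$$H=E^*(\cdot,h),\qquad\omega=\eta H+N\,Mf.$$
The right-hand side in Lemma 4 is at most $\omega(x)$. Take a Whitney cover of $\Omega$ by balls $B=B_t(x_0)$, with $t=d(x_0)/20$, such that the balls $5B$ have bounded overlap. We claim that
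$$\|H\|_{L^p(B)}\le C\|K_\varepsilon+M\omega\|_{L^p(5B)}.\tag{3.2}$$
For $x\in B$ we have $d(x)\le21t$. So (2.1) gives
$$E^*(x,\max\{t,h\})\le CK_\varepsilon(x).\tag{3.3}$$
This proves (3.2) if $t\le h$.

Let $t>h$. Lemma 4 applies at every point of $5B$, so Fubini's theorem gives $\|\bar F(D^2v)\|_{L^p(4B)}\le C\|\omega\|_{L^p(5B)}$. Also $E_v(x_0,4t)\le CE(x_0,5t)\le C\inf_BK_\varepsilon$. By (C5) for $\bar F$,
$$\|D^2v\|_{L^p(2B)}\le C\|K_\varepsilon+\omega\|_{L^p(5B)}.\tag{3.4}$$
Now let $x\in B$, $h<r\le t$ and $y\in B_r(x)$. By Lemma 4, and since $m>n/2$,
$$|u-v|(y)\le h^2\inf_{B_h(y)}\omega\le Ch^2(r/h)^{n/m}[\omega]_{x,2r}\le Cr^2M\omega(x).$$
By (D3), it follows that
$$E(x,r)\le CM(\chi_{2B}D^2v)(x)+CM\omega(x).$$
Together with (3.3), (3.4) and the maximal theorem, this proves (3.2).

Summing the $p$-th powers of (3.2) gives
$$\|H\|_p\le C\|K_\varepsilon\|_p+C\eta\|H\|_p+CN.$$
Since $H\le h^{-2}$, the left side is finite. Fix $\eta$ with $C\eta\le\frac12$, absorb, and use $E^*(\cdot,\varepsilon)\le N^2H$. ∎

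## 4. The boundary

This section uses no $W^{2,q}$ hypothesis. Put
$$O(x,r)=r^{-1}\operatorname{osc}_{\Omega(x,r)}u,\qquad x_\nu=x\cdot\nu.$$
Call a radius $r$ *$N$-good* if $r\ge N\varepsilon$. When (V) is assumed, call it $N$-good also if $r\le\varepsilon/N$.

We start with a standard barrier. Let $u\in\mathcal S(f)$ and $|u|\le1$ in $\Omega(0,1)$, where $\Omega(0,1)\subset\{x_\nu\ge-b\}$ and $b\le\frac18$. Then
$$|u(x)|\le C\big(|x_\nu|+b+[f]_{0,1}\big)+\sup_{\partial\Omega\cap B_1}|u|\qquad\text{for }x\in\Omega(0,\tfrac12).\tag{4.1}$$
To see this, put $y=x-(x_\nu+b+\frac18)\nu$ and $\phi=8^a-|\cdot-y|^{-a}$, with $a=n\Lambda/\lambda$. Then $\mathcal P_+(D^2\phi)\le0$ and $\phi\ge0$ in $\Omega(0,1)$, while $\phi\ge1$ on $\partial B_1$. Also $\phi(x)\le C(x_\nu+b)$. Apply (C1) to $\pm u-\phi$.

**Lemma 6.** *There is $C_0$ such that, for each $\theta\in(0,\frac18)$, there is $N\ge1$ with*
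$$E(z,\theta r)\le C_0E(z,r)+N\Big([f]_{z,r}+\frac{b(z,r)}r\,O(z,r)\Big)$$
*for all $z\in\partial\Omega$ and all $N$-good $r\le1$.*

*Proof.* Rescale to $z=0$ and $r=1$. Write $E,O,b,[f]$ for the quantities at $(0,1)$, and take $\nu$ from (2.2).

*Claim.* There are $C_1$, independent of $\theta$, and $\gamma=\gamma(\theta)\in(0,\frac18)$ with the following property. Suppose that $|F(D^2u,x/\varepsilon)|\le f$ and $|u|\le1$ in $\Omega(0,1)$, that the radius $1$ is $\gamma^{-1}$-good, and that $b$, $[f]$ and $\sup_{\partial\Omega\cap B_1}|u|$ are at most $\gamma$. Then $E(0,\theta)\le C_1+1$.

If not, take counterexamples with $\gamma_k\to0$ and $\nu_k\to\nu$. Along a subsequence, either $\varepsilon_k\to0$, or (V) holds and $\varepsilon_k\to\infty$. In the second case, Lemma 2(ii) applies with $G_k$ the average of the operator over $B_1$. In both cases, $u_k\to w$ locally uniformly in $B_1\cap\{x_\nu>0\}$, with $G(D^2w)=0$.

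By (4.1), $|w|\le Cx_\nu$ in $B_{1/2}\cap\{x_\nu>0\}$. By (C4), $|w-ax_\nu|\le C_1|x|^2$ there. Using (4.1) again near $\{x_\nu=0\}$, we get
$$\limsup_k\ \sup_{\Omega_k(0,\theta)}|u_k-ax_\nu|\le C_1\theta^2.$$
This contradiction proves the Claim.

If $b>\gamma$, the lemma is trivial, since $E(0,\theta)\le\theta^{-2}O\le\theta^{-2}\gamma^{-1}bO$.

If $b\le\gamma$, let $\ell=ax_\nu+\ell'$ attain $E$, where $\ell'$ is constant in the direction $\nu$. By (D1), $|a|\le CO$. Each line parallel to $\nu$ through $B_{1/2}$ contains a point of $\partial\Omega\cap B_1$. At that point $u=0$ and $|x_\nu|\le b$. Hence $|\ell'|\le C(E+bO)$ on $B_{1/2}$, and so also on $B_1$. Therefore
$$|u-ax_\nu|\le C(E+bO)\ \text{ in }\Omega(0,1),\qquad|u-ax_\nu|\le CbO\ \text{ on }\partial\Omega\cap B_1.$$
Apply the Claim to $(u-ax_\nu)/t$, with $t\downarrow C\big(E+\gamma^{-1}(bO+[f])\big)$. ∎

The next lemma controls the curvature term in Lemma 6. It is the only place where the three ranges of $p$ differ.

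**Lemma 7.** *For $z\in\partial\Omega$ and $\varepsilon\le r\le1$, we have $O(z,r)\le Cr^{1-s/p}$. Under (V), this holds for $0<r\le1$.*

*Proof.* Fix $\theta$ with $C_0\theta\le\frac12$, and take $N$ from Lemma 6. Consider the radii $r_k=\theta^k$ in the stated range. Only boundedly many are not $N$-good. Put $b_k=1$ for those, and $b_k=b(z,r_k)$ for the others.

Let $\ell_k$ attain $E(z,r_k)$, and put $e_k=r_kE(z,r_k)$. By (D1), $|D\ell_{k+1}|\le|D\ell_k|+C_2e_k$ for some $C_2\ge1$. Set $X_k=|D\ell_k|+2C_2e_k$, so that $O(z,r_k)\le2X_k$ and $X_0\le C$. We have
$$e_{k+1}\le\tfrac12e_k+Cb_kX_k+Cr_k^{1-n/p}.$$
For good radii this is Lemma 6 and Hölder's inequality. For the others it follows from (2.1). Thus $X_{k+1}\le(1+Cb_k)X_k+Cr_k^{1-n/p}$, and so
$$X_k\le C\sum_{j=0}^kr_j^{1-n/p}\exp\Big(C\sum_{i=j}^{k-1}b_i\Big).\tag{4.2}$$
By (D4), $b(z,r_k)\le Cr_k^{1-n/s}\|\beta\|_{L^s(W(z,r_k))}$. The balls $W(z,r_k)$ have bounded overlap, because $d$ is comparable to $r_k$ on them.

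If $p\ge n$, then $s>n$ and $\sum b_i\le C$. So (4.2) gives $X_k\le C$ for $p>n$, and $X_k\le C(1+k)$ for $p=n$.

If $p<n$, then $\sum b_i^n\le C$. The exponential in (4.2) is then at most $\exp(C(k-j)^{1-1/n})$. Since $r_j^{1-n/p}=r_k^{1-n/p}\theta^{(k-j)(n/p-1)}$, we get $X_k\le Cr_k^{1-n/p}$.

In every case $X_k\le Cr_k^{1-s/p}$. Intermediate radii cost a factor $\theta^{-1}$. ∎

**Lemma 8** (Hardy-type inequality). *Let $\phi\ge0$ and $0<\theta<1$. Put $T\phi(x)=\inf_{\Omega(x,d(x)/\theta)}\phi$ if $d(x)\le\theta$, and $T\phi(x)=0$ otherwise. Then $\|T\phi\|_p\le C\theta^{1/p}\|\phi\|_p$.*

*Proof.* Let $d(x)\le\theta$ and $\rho=d(x)/\theta$. For $y\in W(x,\rho)$ we have $c\rho\le d(y)\le2\rho$. Put $r_y=d(y)/c$; then $|x-y|<r_y$ and $d(x)\le\theta r_y$. Averaging over $W(x,\rho)$ gives
$$T\phi(x)^p\le C\int_\Omega\phi(y)^p\,r_y^{-n}\,\chi_{\{|x-y|<r_y,\ d(x)\le\theta r_y\}}\,dy.$$
Integrate in $x$ and use (D2). ∎

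**Proposition 9.** *We have $\|K_\varepsilon\|_p\le C$. Under (V), also $\|K_0\|_p\le C$.*

*Proof.* Let $\theta,\tau\in(0,\frac18)$, and take $N=N(\theta)$ from Lemma 6. For the first assertion, put $h=N\varepsilon$ and $Z=0$. For the second, let $h>0$ be arbitrary and put $Z=K_\varepsilon$. We claim that
$$K_h\le C\,TK_h+C_\theta\big(\tau K_h+\tau^{1-s/p}\beta^{s/p}+Mf+Z\big).\tag{4.3}$$
Fix $x\in\Omega$ with $\beta(x)<\infty$, and fix $r>\max\{d(x),h\}$. We must bound $E(x,r)$. Let $z$ be a boundary point nearest to $x$, and put $\rho=2r/\theta$.

If $\rho>1$, then $E(x,r)\le r^{-2}\le C_\theta$, which suffices because $\tau^{1-s/p}\beta^{s/p}\ge1$. If $\rho$ is not $N$-good, then we are proving the second assertion and $\rho>\varepsilon/N$. In that case (2.1) gives $E(x,r)\le C_\theta Z(x)$.

In the remaining case, (2.1), Lemma 6 and (D4) give
$$E(x,r)\le4E(z,\theta\rho)\le4C_0E(z,\rho)+C_\theta\big(Mf(x)+\beta(x)O(z,\rho)\big).\tag{4.4}$$
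Every $y\in\Omega(x,d(x)/\theta)$ lies in $B_\rho(z)$, so $E(z,\rho)\le4E(y,2\rho)\le4K_h(y)$. Hence $E(z,\rho)\le4TK_h(x)$.

For the last term in (4.4), we show that
$$O(z,\rho)\le C\big(tK_h(x)+t^{1-s/p}\big)\qquad\text{for all }t\in(0,1].\tag{4.5}$$
If $t\le\rho$, this follows from Lemma 7, since $s\ge p$. If $t>\rho$, Lemma 3 gives an affine $\ell$ with $|u-\ell|(y)\le CK_h(x)(|y-x|^2+r^2)$ on $\Omega$. Then, using (D1) on $\Omega(z,t)$,
$$O(z,\rho)\le2|D\ell|+C\rho K_h(x),\qquad|D\ell|\le C\big(O(z,t)+tK_h(x)\big).$$
Lemma 7 at radius $t$ now gives (4.5). Choosing $t=\tau/\beta(x)$ proves (4.3).

Take $L^p$ norms in (4.3). By Lemma 8 and $\|\beta\|_s\le C$,
$$\|K_h\|_p\le\big(C\theta^{1/p}+C_\theta\tau\big)\|K_h\|_p+C_{\theta,\tau}\big(1+\|Z\|_p\big).$$
Choose $\theta$, and then $\tau$, so that the first coefficient is at most $\frac12$. Since $K_h\le h^{-2}$, we may absorb. The first assertion follows from $K_\varepsilon\le N^2K_{N\varepsilon}$. The second then follows by monotone convergence as $h\downarrow0$. ∎

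## 5. Proof of Theorem 1

Part (a) follows from Lemma 3 and Propositions 5 and 9.

For (b), fix $\gamma\le1$ such that $\psi\le\gamma_0$ on $(0,\gamma]$. Cover $\Omega$ by balls $B=B_t(x_0)$, with $t=\min\{d(x_0),\gamma\varepsilon\}/20$, whose doubles have bounded overlap. By (C5),
$$\|D^2u\|_{L^p(B)}\le C\big(t^{n/p}E(x_0,2t)+\|f\|_{L^p(2B)}\big).$$
By (2.1), $E(x_0,2t)\le C\big(K_0(x)+E^*(x,\varepsilon)\big)$ for every $x\in B$. Summing, and using Propositions 5 and 9, we get $\|D^2u\|_p\le C$. The bound for $H^0u$ follows from (D3) and Lemma 3. ∎

## 6. The gradient estimate

The following statement contains [K, Theorem 1.2].

**Theorem 10.** *Let $p_0<p<n$ and $p^*=np/(n-p)$. There is $\delta=\delta(n,\lambda,\Lambda,p)>0$ with the following property. Let $\Omega$ be a bounded $(\delta,R)$-Reifenberg flat domain, that is, $b(z,r)\le\delta$ for $z\in\partial\Omega$ and $r\le R$. Let $F$ be elliptic and periodic, and let $u,g\in C(\bar\Omega)$ satisfy (1.1). Then*
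$$\|\mathcal G^\varepsilon u\|_{p^*}\le C\big(\|u\|_\infty+\|f\|_p+\|Dg\|_{p^*}\big),$$
*where $C=C(n,\lambda,\Lambda,p,R,\operatorname{diam}\Omega)$. Under (V), the same holds for $\mathcal G^0u$, and hence for $|Du|$, with $C$ depending also on $\psi$.*

*Proof.* Rescale so that $R$ is a large dimensional constant, and normalize the data to have norm at most $1$. For small $\delta\le\theta$, flatness gives (D1), and also (D2) for $r\le R/4$, with dimensional constants. So Lemma 8 holds.

Put $I(x)=\int_0^\infty[f]_{x,r}\,dr$. Since $[f]_{x,r}\le\min\{Mf(x),Cr^{-n/p}\}$, we have $I\le C(Mf)^{p/p^*}$, as in [He]. Thus $\|I\|_{p^*}\le C$. Define $J$ like $M(Dg)$, but with the exponent $m^*\in(n,p^*)$. Then $\|J\|_{p^*}\le C$.

*Boundary scales.* For $z\in\partial\Omega$, $r\le1$ and $x\in B_r(z)$, we have $\operatorname{osc}_{\partial\Omega\cap B_r(z)}g\le CrJ(x)$. Indeed, given $z'\in\partial\Omega\cap B_r(z)$, consider the convex caps on the left of (2.2) for $(z,2r)$, $(z',r)$, $(z',r/2)$, and so on. Consecutive caps intersect. Apply Morrey's inequality on each and sum.

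For $\delta\le\theta<\frac18$, the barrier (4.1) applied to $u-u(z)$ now gives
$$O(z,\theta r)\le CO(z,r)+C_\theta(I+J)(x).$$
Put $L_h(x)=\sup_{r>\max\{d(x),h\}}O(x,r)$. With $z$ and $\rho$ as in Proposition 9, we have $O(x,r)\le2O(z,\theta\rho)$ and $O(z,\rho)\le2TL_h(x)$ if $\rho\le1$, and $O(x,r)\le C_\theta$ otherwise. Hence
$$L_h\le C\,TL_h+C_\theta(1+I+J),$$
with $C=C(n,\lambda,\Lambda,p)$. Fix $\theta$ small, take $\delta\le\theta$, absorb by Lemma 8 in $L^{p^*}$, and let $h\downarrow0$. This gives $\|L_0\|_{p^*}\le C$.

*Interior scales.* Put $e(r)=rE(x,r)$. By the $C^{1,\alpha}$ estimate in (C3), there is $\vartheta\le\frac12$ such that $e(\vartheta r)\le\frac14e(r)$ for solutions of any equation $G(D^2w)=0$ in $B_r(x)$. By Lemma 2 and scaling, as in Lemma 4, there is $N$ such that $u$ satisfies
$$e(\vartheta r)\le\tfrac12e(r)+Nr[f]_{x,r}\qquad\text{for $N$-good }r\le d(x).$$
Define $X_k$ as in Lemma 7, with centre $x$ and radii $r_k=\vartheta^kd(x)$. Then $X_0\le CL_0(x)$. We have $X_{k+1}\le X_k+Cr_k[f]_{x,r_k}$ at good radii, and $X_{k+1}\le CX_k$ at all radii. Hence $O(x,r)\le C(L_0+I)(x)$ for $r\ge\varepsilon$, and for all $r>0$ under (V).

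Finally, $\mathcal G^hu(x)\le\sup_{r>h}O(x,r)$. ∎

## Appendix: proof of (C5)

This is Caffarelli's argument [Ca, LZ], and it involves no homogenization. Put $\Theta u(x)=\sup_{r\le1}E_u(x,r)$.

*Step 1.* There is $C_1$ such that, for each $L\ge1$, some $\gamma>0$ has the following property. Let $|F(D^2u,x)|\le f$ and $|u|\le1$ in $B_8$, where each $F(\cdot,x)$ has $W^{2,q}$ estimates. Suppose that $[f]_{0,8}\le\gamma$, and that $F(P,\cdot)$ has mean oscillation at most $\gamma|P|$ on $B_8$. Then
$$|\{\Theta u>L\}\cap B_1|\le C_1L^{-q}.$$

Suppose not, and take counterexamples with $\gamma_k\to0$. Lemma 2(ii) gives limits $G$ and $w$. Along a subsequence, $F_k(\cdot,x)\to G$ for a.e. $x$, so $G$ has $W^{2,q}$ estimates by (C3).

Let $\phi=w*\varphi_\theta$. By (D3), $\|\Theta\phi\|_{L^q(B_1)}\le C_2$, uniformly in $\theta\le1$. Moreover $u_k-\phi\in\mathcal S(f_k+|F_k(D^2\phi,\cdot)|)$. By (C2) and dominated convergence,
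$$\limsup_k\|\Theta(u_k-\phi)\|_{L^\mu(B_1)}\le C\big(\|w-\phi\|_{L^\infty(B_2)}+\|G(D^2\phi)\|_{L^m(B_2)}\big).$$
The right side tends to $0$ with $\theta$. Hence $\limsup_k|\{\Theta u_k>L\}\cap B_1|\le(2C_2/L)^q$. This is a contradiction if $C_1>(2C_2)^q$.

*Step 2.* Take $\gamma_0=\gamma$, with $L$ to be chosen. Normalize $\|u\|_{L^\infty(B_2)}+\|f\|_{L^p(B_2)}\le1$, and put $A_t=\{\Theta u>t\}\cap B_1$.

Let $t\ge50^2$, and let $x\in A_t$ satisfy $Mf(x)\le\gamma t$. Put $r=\sup\{\rho:E(x,\rho)>t\}$, so that $0<r\le\frac1{50}$. By (2.1),
$$B_r(x)\cap B_1\subset A_{t/5},\qquad E(y,\rho)\le4t\quad\text{for }y\in B_{5r}(x),\ \rho\ge5r.$$
Since $E(x,40r)\le t$, Step 1 applies to $(u-\ell)(x+5r\,\cdot)/(64t(5r)^2)$ for a suitable affine $\ell$. It gives
$$|A_{64Lt}\cap B_{5r}(x)|\le CL^{-q}|B_r(x)\cap B_1|.$$
By Vitali's covering lemma,
$$|A_{64Lt}|\le CL^{-q}|A_{t/5}|+|\{Mf>\gamma t\}|.$$
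Multiply by $t^{p-1}$ and integrate over $50^2<t<t_1$. Fix $L$ so large that $CL^{p-q}$ is small, absorb, and let $t_1\to\infty$. This gives $\|\Theta u\|_{L^p(B_1)}\le C$. Second difference quotients of $u$ are bounded by $4\Theta u$, so $\|D^2u\|_{L^p(B_1)}\le C$. ∎
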